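\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\Ver}{Ver}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
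\newtheorem*{note}{Note}

\title{Witt group relations for $\mathfrak{sl}_N$ in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Complete lists of relations between the Witt classes of the modular tensor categories $\C(\g,k)$ are known for Lie algebras of rank at most two. We determine all relations between the classes $[\C(\fsl_N,k)]$ as $N$ and $k$ vary together over the pairs for which $n=\min(N,k)$ is at most $5$, or $N+k$ is prime, or $N+k\geq Cn^2\log^4n$ for an absolute constant $C$. The proof rests on two new results about \'etale algebras. By reduction to positive characteristic, we show that $\C(\fsl_N,k)$ has no exceptional \'etale algebra when $N+k$ is prime. For every simple $\g$ of rank $r$, we lower Gannon's bound on the levels admitting exceptional \'etale algebras from $O(r^{3+\epsilon})$ to $O(r^2\log^4r)$.
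\end{abstract}

\section{Introduction}

Each simple Lie algebra $\g$ and positive integer $k$ determine a class $[\C(\g,k)]$ in the Witt group $\W$ of nondegenerate braided fusion categories. Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO} asked for the relations between these classes. The case of $\fsl_2$ was settled in \cite{DNO}. Schopieray treated $\fsl_3$, alone and jointly with $\fsl_2$, in \cite{S1}, and then $\fso_5$ and $\g_2$ in \cite{S3}. We know of no such classification in higher rank.

Our main result, Theorem \ref{thm:main}, gives a presentation of the subgroup of $\W$ generated by all classes $[\C(\fsl_N,k)]$ for which at least one of the following holds:
\begin{enumerate}
\item[(i)] $\min(N,k)\leq5$;
\item[(ii)] $N+k$ is prime;
\item[(iii)] $N+k\geq Cn^2\log^4n$, where $n=\min(N,k)$ and $C$ is an absolute constant;
\item[(iv)] $|N-k|\in\{0,2\}$.
\end{enumerate}
A relation may involve any number of different ranks. All relations follow from level-rank duality, two further series of conformal embeddings, nine sporadic relations, and the relations between pointed and Ising categories. Restricting to a single $N$ gives the complete lists for $\fsl_4$ and $\fsl_5$. It also gives the list for $\fsl_3$, which corrects the one in the 2016 version of \cite{S1}.

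The proof has two parts. The first is uniform in $N$ and $k$. Removing the invertible objects from $\C(\fsl_N,k)$ leaves a category that we call its core. Theorem \ref{thm:core} shows that, with explicit exceptions, the cores are simple, pairwise inequivalent, and inequivalent to their reverses. The simplicity statement extends \cite[Theorem 1]{S1} and overlaps with the classification of nondegenerate subcategories in \cite{S3}.

The second part is to exclude exceptional \'etale algebras. Following ideas of Ocneanu and the rank two bounds of \cite{S2}, Gannon \cite{G2} proved that they occur only at levels $O(r^{3+\epsilon})$ in rank $r$, and he classified them for $\fsl_N$ with $N\leq5$. We use his classification for case (i). Theorem \ref{thm:prime} excludes exceptional algebras whenever $N+k$ is prime. This includes levels comparable to $N$, which level bounds do not reach. Theorem \ref{thm:large} adds a step to Gannon's argument and makes his bound nearly quadratic, for every simple $\g$.

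We do not settle all pairs $(N,k)$. However, Theorem \ref{thm:main} applies to every pair that carries no unexpected exceptional algebra, so the absence of such algebras is all that remains to be proved in type $A$.

Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:cat} studies the cores, and Section \ref{sec:exc} contains the two theorems on \'etale algebras. The relations are derived and shown to be complete in Section \ref{sec:witt}, and Section \ref{sec:future} describes what is left open.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{EGNO}. Unless another base is specified, categories are pseudo-unitary over $\mathbb{C}$ and carry the spherical structure with positive dimensions. Braided equivalences therefore preserve dimensions and twists $\theta$. We write $\C'$, $\C_\pt$ and $\C_\ad$ for the symmetric center, the maximal pointed subcategory and the adjoint subcategory of $\C$. In a modular category, $\C_\pt$ and $\C_\ad$ are each other's centralizers.

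\subsection{\'Etale algebras}

Let $A$ be a connected \'etale algebra in a braided fusion category $\C$. The pairing $A\otimes A\to A\to\1$ is nondegenerate \cite[Section 3]{DMNO}, and $\theta_A=\mathrm{id}$ \cite[Lemma 2.2.4]{S2}. \'Etale algebras in the category $\C_A^0$ of local modules correspond to \'etale algebras in $\C$ containing $A$ \cite[Lemma 3.1]{DNO}. We call $A$ \emph{exceptional} if it is not a direct sum of invertible objects. We call $\C$ \emph{completely anisotropic} if $\1$ is its only connected \'etale algebra.

By \cite[Theorem 3.6]{DNO}, a connected \'etale algebra in $\C\boxtimes\D$ is determined by connected \'etale algebras $A_1\in\C$ and $A_2\in\D$, together with a braid-reversing equivalence between fusion subcategories of $\C^0_{A_1}$ and $\D^0_{A_2}$. It equals $A_1\boxtimes A_2$ when these subcategories are trivial. We need the following special case.

\begin{lemma}\label{lem:product}
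If $\C$ is completely anisotropic with $\C_\pt=\Vect$, and $\D$ is pointed, then every connected \'etale algebra in $\C\boxtimes\D$ lies in $\D$.
\end{lemma}

\subsection{The Witt groups $\W$ and $s\W$}

For nondegenerate $\C$ one has $[\C_A^0]=[\C]$ in $\W$. The central charge $c\in\mathbb{Q}/8\mathbb{Z}$ is a homomorphism on the subgroup of pseudo-unitary classes \cite[Section 5]{DMNO}.

Let $\iota$ be the class of the Ising category with $c=1/2$. It has order $16$, its square is the class of a metric group of order $4$, and $[\C(\fso_n,1)]=\iota^n$. The subgroup $\W_\pt$ of pointed classes is the Witt group of metric groups. It is the direct sum of the subgroups $\W_\pt(p)$ coming from $p$-groups. Here $\W_\pt(2)$ has order $16$, and for odd $p$ the group $\W_\pt(p)$ is the Witt group $W(\mathbb{F}_p)$ of quadratic forms. See \cite[Sections 5.3 and 6.4]{DMNO} and \cite[Section 2]{DNO}.

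A braided fusion category $\B$ is \emph{slightly degenerate} if $\B'=\sVec$. In that case the nontrivial simple object $\psi\in\B'$ has twist $-1$, and $\psi\otimes X\not\cong X$ for simple $X$. Such a category is \emph{$s$-simple} if it is not pointed and has no fusion subcategory strictly between $\B'$ and $\B$. Slightly degenerate categories have their own Witt group $s\W$, with pointed subgroup $s\W_\pt$.

\begin{proposition}[{\cite[Sections 5.3 and 5.4]{DNO}}]\label{prop:DNO}
\hfill
\begin{enumerate}
\item[\textnormal{(a)}] The homomorphism $\Sigma:\W\to s\W$, $[\C]\mapsto[\C\boxtimes\sVec]$, has kernel $\langle\iota\rangle$ and maps $\W_\pt$ onto $s\W_\pt$.
\item[\textnormal{(b)}] Let $\B_1,\dots,\B_r$ be completely anisotropic and $s$-simple, with $\B_i$ equivalent to neither $\B_j$ nor $\B_j^\rev$ for $i\neq j$. If $\prod[\B_i]^{n_i}\in s\W_\pt$, then for each $i$ either $n_i=0$, or $n_i$ is even and $\B_i\simeq\B_i^\rev$.
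\end{enumerate}
\end{proposition}

\subsection{The Verlinde category}

Let $\Bbbk$ be an algebraically closed field of characteristic $p\geq5$. The symmetric fusion category $\Ver_p$ over $\Bbbk$ has self-dual simple objects $\1=L_1,\dots,L_{p-1}$, with the fusion rules of $\fsl_2$ at level $p-2$. In particular $L_i\otimes L_i$ is multiplicity-free, and $L_i$ has Frobenius--Perron dimension $\sin(i\pi/p)/\sin(\pi/p)$.

\begin{proposition}[Ostrik \cite{O}]\label{prop:ostrik}
Every symmetric fusion category over $\Bbbk$ admits a symmetric tensor functor to $\Ver_p$.
\end{proposition}

\begin{lemma}\label{lem:nil}
Let $B$ be a commutative algebra in $\Ver_p$. The intersection of the kernels of all algebra homomorphisms $B\to\1$ is a nilpotent ideal.
\end{lemma}

\begin{proof}
For $i>1$ the symmetric power $S^nL_i$ vanishes when $n+i>p$ \cite[Proposition 2.4]{EOV}. The simple summands of $B$ not isomorphic to $\1$ therefore generate a nilpotent ideal. The quotient is an ordinary finite-dimensional commutative $\Bbbk$-algebra, for which the claim is standard.
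\end{proof}

\section{The categories $\C(\fsl_N,k)$}\label{sec:cat}

\subsection{Numerical data}\label{sec:data}

Let $N,k\geq2$ and $\C=\C(\fsl_N,k)$. Put
\[\kappa=N+k,\qquad q=e^{\pi i/\kappa},\qquad\zeta=q^2,\qquad[n]=\frac{\sin(n\pi/\kappa)}{\sin(\pi/\kappa)}.\]
The following facts are standard; see \cite{BK} and \cite[Section 2]{G2}. The simple objects are the weights $\lambda=\sum_{i\geq1}\lambda_i\Lambda_i$ with nonnegative integer \emph{labels} $\lambda_0,\dots,\lambda_{N-1}$ adding up to $k$. We have
\[\dim\lambda=\prod_{\alpha>0}\frac{[\langle\lambda+\rho,\alpha\rangle]}{[\langle\rho,\alpha\rangle]},\qquad\theta_\lambda=q^{\langle\lambda,\lambda+2\rho\rangle},\qquad c(\C)=N^2-1-\frac{N(N^2-1)}{\kappa}.\]
The invertible objects are the weights with one nonzero label. They are the powers of $J=k\Lambda_1$, which has twist $e^{\pi ik(N-1)/N}$ and acts on weights by rotating the labels. Consequently, distinct weights with $\lambda_0>k/2$ lie in distinct $J$-orbits and have trivial stabilizers.

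The subcategory $\C_\ad$ consists of the weights in the root lattice. It contains $\gcd(N,k)$ invertible objects, and its dimension is
\begin{equation}\label{eq:Delta}
\Delta_N(\kappa)=\kappa^{N-1}\prod_{j=1}^{N-1}\bigl(2\sin(j\pi/\kappa)\bigr)^{-2(N-j)}.
\end{equation}

The object $V=\Lambda_1$ generates $\C$, and $V\otimes V^*=\1\oplus\gamma$, where $\gamma$ is the highest root. Thus $\gamma$ generates $\C_\ad$. We have $\dim\gamma=[N-1][N+1]$ and $\theta_\gamma=\zeta^N$. The product $\lambda\otimes V$ is multiplicity-free, with one summand for each nonzero label of $\lambda$. Computing $\End(\lambda\otimes V)$ gives the next lemma (cf.\ \cite{Sa}).

\begin{lemma}\label{lem:adj}
The multiplicity of $\gamma$ in $\lambda\otimes\lambda^*$ is one less than the number of nonzero labels of $\lambda$. In particular it is positive when $\lambda$ is not invertible.
\end{lemma}

\subsection{Dimension estimates}

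The use of concavity to locate objects of small dimension goes back to \cite{G1}.

\begin{lemma}\label{lem:dims}
Let $3\leq N<k$.
\begin{enumerate}
\item[\textnormal{(a)}] If $\lambda$ has at least three nonzero labels, then $\dim\lambda\geq\dim\gamma$, with equality only on the $J$-orbit of $\gamma$.
\item[\textnormal{(b)}] The number $\dim(b\Lambda_a)$ is unchanged by $a\mapsto N-a$ and by $b\mapsto k-b$. It is nondecreasing in $a\leq N/2$ and in $b\leq k/2$.
\item[\textnormal{(c)}] If $f\mid N$ and $\lambda$ is fixed by $J^{N/f}$, then $\dim\lambda\geq\dim(b\Lambda_a)$ for all $b\leq k$ and all multiples $a$ of $N/f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\lambda$ by a necklace with beads at the $\kappa$-th roots of unity. There are $N$ black beads, and the successive gaps between them contain $\lambda_0,\dots,\lambda_{N-1}$ white beads. By the dimension formula, $\dim\lambda$ is a constant multiple of the product of the distances between black beads. The distances from one bead to all the others have product $\kappa$. Hence $\dim\lambda$ is also a constant multiple of the product of the distances between white beads.

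Since $\log\sin$ is strictly concave, $\log\dim$ extends to a strictly concave, rotation-invariant function on the simplex of real labels. It is thus strictly concave in the lengths of the white runs when the black runs are fixed. By the previous paragraph, the same holds with the colours exchanged.

(a) Take a necklace of least dimension among those with at least three runs of each colour. If it had four or more white runs, one of the two ways of merging a given pair of them would lower the dimension. So it has three. If two of them had length at least $2$, moving one bead between them in a suitable direction would lower the dimension. So their lengths are $k-2,1,1$. Likewise the black runs have lengths $N-2,1,1$. Up to rotation and duality, the weight is then $\gamma$ or $\Lambda_1+\Lambda_2$. These agree for $N=3$. For $N>3$ we have $\dim(\Lambda_1+\Lambda_2)/\dim\gamma=[N]/[3]>1$.

(b) The black runs have lengths $a,N-a$ and the white runs have lengths $b,k-b$. The two symmetries come from isometries of the circle, and monotonicity follows from symmetry and concavity.

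(c) Let $\nu$ have label $k/f$ at each multiple of $N/f$. Then $\lambda$ is a convex combination of rotations of $\nu$, and $\nu$ is the average of the $J^{N/f}$-orbit of $b\Lambda_a$. Apply concavity twice.
\end{proof}

\begin{lemma}\label{lem:delta}
For fixed $\kappa$, the number $\delta_N(\kappa)=\Delta_N(\kappa)/\gcd(N,\kappa)$ is strictly increasing in $N$ for $2\leq N<\kappa/2$.
\end{lemma}

\begin{proof}
Put
\[R_N=\kappa\prod_{j=1}^{N-1}\bigl(2\sin(j\pi/\kappa)\bigr)^{-2}=\prod_{j=N}^{\kappa-N}2\sin(j\pi/\kappa).\]
By (\ref{eq:Delta}) we have $\Delta_N=R_N\Delta_{N-1}$, so it suffices to show $R_N>\gcd(N,\kappa)$.

If $\kappa/4\leq N<\kappa/2$, each factor of the second product is at least $\sqrt2$. Hence
\begin{equation}\label{eq:R}
R_N\geq2^{(\kappa-2N+1)/2}>\kappa-2N\geq\gcd(N,\kappa).
\end{equation}
If $N<\kappa/4$, then $\kappa>8$; let $n=\lceil\kappa/4\rceil$. The first product shows that $\log R_i$ is concave for $1\leq i\leq n$, so $R_N\geq\min(R_1,R_n)$. Finally $R_1=\kappa>N$ and $R_n>\kappa-2n\geq n-1\geq N$.
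\end{proof}

\subsection{The core of $\C(\fsl_N,k)$}

The symmetric center of $\C_\ad$ is $\C_\ad\cap\C_\pt$. Its simple objects of trivial twist form a cyclic group $H$ of index at most $2$, and their sum $A_H$ is a connected \'etale algebra.

\begin{definition}
The \emph{core} of $\C(\fsl_N,k)$ is the de-equivariantization $\PP=(\C_\ad)_{A_H}$. We put $\widehat\PP(N,k)=\PP$ if $\PP$ is slightly degenerate, and $\widehat\PP(N,k)=\PP\boxtimes\sVec$ if $\PP$ is nondegenerate.
\end{definition}

Let $F:\C_\ad\to\PP$ be the free module functor. It is braided and preserves dimensions and twists. We use the following standard properties \cite[Section 4]{DGNO}, \cite[Section 2.1]{EMG}.
\begin{itemize}
\item[-] $\PP'=F(\C_\ad\cap\C_\pt)$, which is $\Vect$ or $\sVec$.
\item[-] Every simple object of $\PP$ is a summand of some $F(\lambda)$, and the $H$-orbit of $\lambda$ is unique.
\item[-] If the stabilizer of $\lambda$ in $H$ has order $f$, then $F(\lambda)$ is a sum of $f$ distinct simple objects. They are permuted transitively by the dual group of $H$, which acts on $\PP$ by braided autoequivalences.
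\end{itemize}

\begin{lemma}\label{lem:class}
$\Sigma[\C(\fsl_N,k)]\equiv[\widehat\PP(N,k)]$ modulo $s\W_\pt$.
\end{lemma}

\begin{proof}
The modular category $\mathcal{M}=\C^0_{A_H}$ is Witt equivalent to $\C$. It contains $\PP$ and the pointed category $\mathcal{Q}=(\C_\pt)_{A_H}$. These centralize each other, and $\dim\PP\dim\mathcal{Q}=\dim\C/|H|^2=\dim\mathcal{M}$. So each is the centralizer of the other. If $\PP'=\Vect$, then $\mathcal{M}\simeq\PP\boxtimes\mathcal{Q}$.

Otherwise $\PP\cap\mathcal{Q}=\sVec$, and the centralizer of $\psi$ in $\mathcal{M}$ is $\PP\vee\mathcal{Q}\simeq\PP\boxtimes_{\sVec}\mathcal{Q}$. This centralizer is also the category of local modules over $\1\oplus(\psi\boxtimes\psi)$ in $\mathcal{M}\boxtimes\sVec$. It therefore represents $\Sigma[\mathcal{M}]$.
\end{proof}

\subsection{Simplicity and inequivalence of cores}

\begin{definition}
A pair $(N,k)$ with $2\leq N\leq k$ is \emph{special} if $k\in\{N,N+2\}$ or if it is one of
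\[(2,10),\quad(2,28),\quad(3,9),\quad(3,21),\quad(4,8).\]
It is \emph{generic} if it is not special and is not one of $(2,8)$, $(2,12)$, $(3,6)$.
\end{definition}

The only generic pair with $k\leq8$ and $\gcd(N,k)>1$ is $(2,6)$, where $\theta_J=-1$. So a generic pair with $H\neq1$ has $k\geq9$. In particular, $Y=F(\gamma)$ is simple and not invertible for every generic pair, and it generates $\PP$.

\begin{theorem}\label{thm:core}
Let $(N,k)$ be generic.
\begin{enumerate}
\item[\textnormal{(a)}] $\widehat\PP(N,k)$ is $s$-simple.
\item[\textnormal{(b)}] If $(N',k')$ is another generic pair, then $\widehat\PP(N,k)$ is equivalent to neither $\widehat\PP(N',k')$ nor its reverse.
\item[\textnormal{(c)}] If $(N,k)\neq(2,6)$, then $\widehat\PP(N,k)$ is not equivalent to its reverse.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textnormal{(a)}]
Let $\B\subset\PP$ be minimal among the fusion subcategories strictly containing $\PP'$. We must show $\B=\PP$. The conjugates of $\B$ under the dual group of $H$ generate a subcategory containing $F(\lambda)$ for some noninvertible $\lambda$. By Lemma \ref{lem:adj} this subcategory contains $Y$, so it is $\PP$.

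Suppose $\B\neq\PP$. Then $H\neq1$, so $k\geq9$. Choose conjugates $\B_1,\dots,\B_n$ generating $\PP$ with $n$ minimal, and put $\D=\B_1\vee\dots\vee\B_{n-1}$. Both $\D$ and $\B_n$ are proper, and $\D\cap\B_n=\PP'$ by minimality of $\B_n$.

For simple $X_1\in\D$ and $X_2\in\B_n$ we have
\[\End(X_1\otimes X_2)\cong\Hom(X_1^*\otimes X_1,X_2\otimes X_2^*).\]
Only summands in $\PP'$ contribute to the right side, and $\psi$ does not occur in $X_1^*\otimes X_1$. So $X_1\otimes X_2$ is simple. Every simple object of $\PP$ therefore has this form; write $Y=X_1\otimes X_2$.

One factor $X_i$ is not invertible, so $X_i\otimes X_i^*$ has a simple summand $Z\neq\1$. Then $Z$ lies in a proper subcategory of $\PP$. It is also a summand of $Y\otimes Y^*$, hence of $F(\mu)$ for some summand $\mu\neq0$ of $\gamma\otimes\gamma$. Since $\mu_0\geq k-4>k/2$, the weight $\mu$ is not invertible and has trivial stabilizer. Thus $Z=F(\mu)$, which generates $\PP$ by Lemma \ref{lem:adj}. This is a contradiction.
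\end{proof}

Since $Y\subset Y\otimes Y^*$, the adjoint subcategory of $\widehat\PP$ is $\PP$. Any equivalence as in (b) or (c) therefore restricts to the cores.

\begin{proof}[Proof of \textnormal{(b)}]
We use two invariants of $\PP$ that are unchanged by reversal. The first is $\dim\PP/\dim\PP'=\delta_N(\kappa)$. The second is the order $n$ of the group generated by the twists of simple objects. These twists are powers of $\zeta$.

For $N=2$ the twists are $\zeta^{j(j+1)}$, so $n=\kappa/\gcd(2,\kappa)$. For $N\geq3$ we claim $n=\kappa$. This is clear for $(3,4)$, where $\kappa$ is prime. Otherwise $k\geq5$, and the weights $\gamma$, $2\gamma$ and $3\Lambda_1+\Lambda_{N-2}+\Lambda_{N-1}$ belong to $\C_\ad$. Their twists are $\zeta^N$, $\zeta^{2N+2}$ and $\zeta^{3N+3}$, which generate $\langle\zeta\rangle$.

Suppose two distinct generic pairs have the same invariants. By Lemma \ref{lem:delta} we have $\kappa\neq\kappa'$, say $\kappa>\kappa'$. Then $N=2$, $\kappa=2n$ and $\kappa'=n\geq5$. By (\ref{eq:Delta}),
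\[\delta_{N'}(n)=\delta_2(2n)=4\cos^2(\pi/2n)\,\Delta_2(n),\]
which lies strictly between $\Delta_2(n)$ and $4\Delta_2(n)$. The lower bound gives $N'\geq3$, so $n\geq7$. If $n\geq10$, then
\[\frac{\delta_{N'}(n)}{\Delta_2(n)}\geq\frac{\Delta_3(n)}{3\Delta_2(n)}=\frac{n}{48\sin^2(\pi/n)\sin^2(2\pi/n)}>\frac{n^5}{192\pi^4}>4,\]
which is too large. Since $(2,12)$, $(3,5)$ and $(3,6)$ are not generic, only $(N',k')=(4,5)$ remains. There the ratio is $R_3R_4$, which is at least $8$ by (\ref{eq:R}).
\end{proof}

For (c) we follow the image of the adjoint object, as Edie-Michell does for braided autoequivalences in \cite{EM}.

\begin{proof}[Proof of \textnormal{(c)}]
Suppose $\widehat\PP\simeq\widehat\PP^\rev$. By Lemma \ref{lem:class} and Proposition \ref{prop:DNO}(a), the class $[\C]^2$ lies in $\langle\iota\rangle\W_\pt$. Thus $4c(\C)\in\mathbb{Z}$, that is,
\begin{equation}\label{eq:div}
\kappa\mid4N(N^2-1).
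\end{equation}
The image $Z\in\PP$ of $Y$ is simple, with $\dim Z=\dim\gamma$ and $\theta_Z=\zeta^{-N}$.

If $N=2$, then (\ref{eq:div}) leaves only $k=22$. There $H=1$, and the simple objects of dimension $\dim\gamma$ have twists $\pm\zeta^2\neq\zeta^{-2}$.

Now let $N\geq3$. The generic pairs with $\kappa\leq10$ are $(3,4)$, $(3,7)$ and $(4,5)$, and all violate (\ref{eq:div}). So $\kappa\geq11$ and $k\geq6$. By Lemma \ref{lem:adj}, $Y$ occurs at least twice in $Y\otimes Y^*$. Hence
\begin{equation}\label{eq:twice}
Z\text{ occurs at least twice in }Z\otimes Z^*.
\end{equation}
Choose $\lambda$ with $Z\subset F(\lambda)$, and let $f$ be the order of its stabilizer in $H$. Then $\dim\lambda=f\dim\gamma$.

\medskip\noindent\emph{Case 1: $f=1$ and $\lambda$ has at least three nonzero labels.} By Lemma \ref{lem:dims}(a), $\lambda=J^i\otimes\gamma$ with $J^i\in\C_\ad$. So $Z$ is $Y$ or $\psi\otimes Y$. As $\kappa>2N$, the equation $\theta_Z=\zeta^{-N}$ forces $Z=\psi\otimes Y$ and $\kappa=4N$, whence $k\geq9$. By (\ref{eq:twice}), a nontrivial rotation of $\gamma$ then occurs in $\gamma\otimes\gamma$. Such a rotation has zeroth label at most $1$, whereas every summand of $\gamma\otimes\gamma$ has zeroth label at least $k-4$.

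\medskip\noindent\emph{Case 2: $f=1$ and $\lambda$ has two nonzero labels.} Up to rotation and duality, $\lambda=b\Lambda_a$ with $a\leq N/2$ and $b\leq k/2$. If $a,b\geq2$, put $y=2\cos(2\pi/\kappa)$. Since $\kappa>10$, we have $y>(1+\sqrt5)/2$, and Lemma \ref{lem:dims}(b) gives
\[\frac{\dim\lambda}{\dim\gamma}\geq\frac{\dim(2\Lambda_2)}{\dim\gamma}=\frac{[N]^2}{[2]^2[3]}\geq\frac{[4]^2}{[2]^2[3]}=\frac{y^2}{1+y}>1.\]
So $a=1$ or $b=1$. Fusion multiplicities are bounded by classical ones, so $\lambda\otimes\lambda^*$ is multiplicity-free by the Pieri rules.

If $b=1$, its summands are $0$ and weights $\Lambda_j+\Lambda_{N-j}$, all with zeroth label greater than $k/2$. If $a=1$, its summands are weights $j\gamma$, with labels $(k-2j,j,0,\dots,0,j)$, and the multiset of labels determines $j$. In both cases the summands lie in distinct $J$-orbits. Thus $Z\otimes Z^*=F(\lambda\otimes\lambda^*)$ is multiplicity-free, contradicting (\ref{eq:twice}).

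\medskip\noindent\emph{Case 3: $f\geq2$.} Here $f$ divides both $N$ and $k$, so $k\geq N+3$. If $N=3$, then (\ref{eq:div}) leaves $\kappa\in\{48,96\}$, and $\dim\lambda=[\kappa/3]^3/[2]>24\geq3\dim\gamma$.

If $N\geq4$, some multiple $a$ of $N/f$ satisfies $2\leq a\leq N-2$. Parts (b) and (c) of Lemma \ref{lem:dims} give
\[N\geq f\geq r:=\frac{\dim(4\Lambda_2)}{\dim\gamma}=\frac{[N]^2[N+1][N+2]^2[N+3]}{[2]^2[3]^2[4]^2[5]}\geq\frac{[N]^6}{2880}.\]
For $N\geq9$ this contradicts $[N]\geq2N/\pi$. For smaller $N$, note that a ratio $[x]/[y]$ with $\kappa>x\geq y$ is nondecreasing in $\kappa$, because $u\cot u$ decreases on $(0,\pi)$. For $N=7,8$ we have $\kappa\geq20$, so $[N]\geq[7]>5.6$ and $r>10$.

For $N=4,5,6$, the number $[2]r$ is a product of six such ratios. So $r$ is at least the value of $[2]r/2$ at the least possible $\kappa$:
\[
\begin{array}{|c|c|c|c|c|}\hline
&N=4,\ f=2&N=4,\ f=4&N=5&N=6\\\hline
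\kappa\geq&16&20&15&15\\\hline
r>&3.5&4.5&5.2&6.2\\\hline
\end{array}
\]
The first column uses (\ref{eq:div}) to exclude $\kappa=14$. The second uses $\theta_J=1$, which forces $8\mid k$. In each column $r>f$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:aniso}
If $(N,k)$ is generic and $\C(\fsl_N,k)$ has no exceptional algebra, then $\widehat\PP(N,k)$ is completely anisotropic.
\end{corollary}

\begin{proof}
A connected \'etale algebra in $\PP$ corresponds to one in $\C_\ad$ containing $A_H$. The latter is a sum of distinct invertible objects of trivial twist, so it equals $A_H$. Thus $\PP$ is completely anisotropic. If $\PP$ is nondegenerate, then $\PP_\pt=\Vect$ by Theorem \ref{thm:core}(a), and Lemma \ref{lem:product} applies to $\PP\boxtimes\sVec$.
\end{proof}

\section{Exceptional \'etale algebras}\label{sec:exc}

\subsection{Reduction modulo $p$}

Let $N,k\geq2$, and assume $p=N+k$ is prime. Fix a spherically complete, algebraically closed nonarchimedean field $K$ of characteristic zero, with residue characteristic $p$ and value group $\mathbb{R}_{>0}$ \cite{Po}. Let $\oo$ be its valuation ring, $\mm$ the maximal ideal and $\Bbbk=\oo/\mm$. Note that $\mm^2=\mm$.

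A \emph{lattice} in a finite-dimensional $K$-vector space is a finitely generated $\oo$-submodule that spans it. The unit ball of any nonarchimedean norm on such a space is a lattice. Indeed, spherical completeness provides an orthogonal basis \cite[Section 2.4.4]{BGR}, which can be rescaled to be orthonormal.

Choose a field embedding $\mathbb{C}\subset K$, and extend the scalars of $\C=\C(\fsl_N,k)$ to $K$. Then $\zeta-1\in\mm$. For $0<j<p$, both $[j]$ and $(\zeta^j-1)/(\zeta-1)$ are units of $\oo$.

Good reduction at roots of unity of prime order is known; see \cite[Section 4]{EG}. We include a proof in the form and normalization we need.

\begin{lemma}\label{lem:form}
The category $\C$ is obtained by extension of scalars from a rigid braided $\oo$-linear category $\C_\oo$ with the following property. Every object of $\C_\oo$ is a finite direct sum of objects $X_\lambda$, one for each simple $\lambda\in\C$, where $\End(X_\lambda)=\oo$ and $\Hom(X_\lambda,X_\mu)=0$ for $\lambda\neq\mu$.
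\end{lemma}

\begin{proof}
Realize $\C$ as the quotient by negligible morphisms of the category of tilting modules for $U_q(\fsl_N)$ \cite{BK}. Call a morphism $V^{\otimes m}\to V^{\otimes n}$ in $\C$ \emph{integral} if it comes from an intertwiner whose matrix in the standard bases has entries in $\oo$. The integral morphisms form lattices that are closed under composition and tensor product. Let $\C_\oo$ be the additive and idempotent completion of the resulting category. The braiding on $V\otimes V$ is $q^{-1/N}g$, where $g$ is integral and $g^2=1+(q-q^{-1})g$. So $\C_\oo$ is braided.

Each path $s=(0,\lambda^1,\dots,\lambda^n)$ with $\lambda^{i+1}\subset\lambda^i\otimes V$ defines a minimal idempotent $e_s\in\End(V^{\otimes n})$. We show by induction on $n$ that $e_s$ is integral. The operator $M=g_n\cdots g_1g_1\cdots g_n$ is a scalar multiple of the double braiding of $V^{\otimes n}$ with $V$. The quadratic relation shows that $(M-1)/(\zeta-1)$ is integral. On two distinct summands of $\lambda^n\otimes V$, the eigenvalues of $M$ are roots of unity with ratio $\zeta^{\pm\langle\lambda^n+\rho,\alpha\rangle}$, for some positive root $\alpha$. Since $0<\langle\lambda^n+\rho,\alpha\rangle<p$, the corresponding eigenvalues of $(M-1)/(\zeta-1)$ differ by a unit. Lagrange interpolation now shows that the idempotents of the extensions of $s$ are integral.

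Any two paths with the same length and endpoint are connected by moves that change one weight. If $s$ and $s'$ differ only in position $i$, Wenzl's formulas \cite[Section 2]{W} give
\[e_sg_ie_{s'}g_ie_s=\frac{[d-1][d+1]}{[d]^2}\,e_s\qquad\text{with }1<d<p-1.\]
The coefficient is a unit, so $e_s$ and $e_{s'}$ have isomorphic images in $\C_\oo$. The quantum determinant gives integral maps $\1\to V^{\otimes N}\to\1$ whose composite is $[N]!$ times a power of $q$, again a unit. Prefixing the loop $(0,\Lambda_1,\dots,\Lambda_{N-1},0)$ to a path therefore does not change the image of its idempotent. Hence this image depends only on the endpoint $\lambda$. Call it $X_\lambda$. The ring $\End(X_\lambda)$ is a lattice in $K$, so it is $\oo$.

It remains to prove rigidity. Since $\1$ is a summand of $X_\lambda\otimes X_{\lambda^*}$, there are integral maps $u:\1\to X_\lambda\otimes X_{\lambda^*}$ and $v:X_{\lambda^*}\otimes X_\lambda\to\1$ whose composite through the braiding is $1$. Their zigzag composite is a nonzero scalar $z\in\oo$, and $(u,z^{-1}v)$ is a duality over $K$. Composing this pair through the braiding gives $z^{-1}=\theta_\lambda^{\pm1}\dim\lambda$. This is an algebraic integer, so the duality is integral.
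\end{proof}

Reducing morphisms modulo $\mm$ gives a braided fusion category $\overline\C$ over $\Bbbk$, with the fusion rules of $\C$. An algebra in $\C$ has many reductions, most of them with large nilpotent ideals. To select a useful one, we imitate the ring of power-bounded elements in nonarchimedean analysis.

\begin{lemma}\label{lem:order}
Every connected \'etale algebra $A\in\C$ is obtained by extension of scalars from a commutative algebra in $\C_\oo$ whose reduction $\overline A\in\overline\C$ has no nonzero nilpotent ideal.
\end{lemma}

\begin{proof}
Put $A_\lambda=\Hom(\lambda,A)$, and consider families $L=(L_\lambda)$ of $\oo$-submodules $L_\lambda\subset A_\lambda$. Define $(LL')_\nu$ to be the $\oo$-span of the composites
\[\nu\xrightarrow{\ h\ }\lambda\otimes\mu\xrightarrow{\ x\otimes x'\ }A\otimes A\longrightarrow A,\]
where $h\in\Hom(X_\nu,X_\lambda\otimes X_\mu)$, $x\in L_\lambda$ and $x'\in L'_\mu$. This product is associative. It is commutative because $A$ is commutative and the braiding is integral.

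An \emph{order} is a family of lattices $L$ that contains the unit of $A$ and satisfies $LL\subset L$. It defines a commutative algebra in $\C_\oo$ with generic fibre $A$. Orders exist: take $\oo$ in $A_0=K$, take any lattices in the other $A_\lambda$, and rescale the latter by a sufficiently small scalar. By commutativity, the product of two orders is an order containing both. So the union $M$ of all orders is a family of submodules with $MM\subset M$.

Every order has $L_0=\oo$, since $L_0$ is both a ring and a lattice in $K$. Fix an order $L$. For any order $L'$ we have $(LL')_0=\oo$. Thus $L'_\lambda$ lies in the dual lattice of $L_{\lambda^*}$ under the nondegenerate pairing of $A$. So $M_\lambda$ is bounded, and $\|x\|=\inf\{|a|:x\in aM_\lambda\}$ is a norm on $A_\lambda$. Its unit ball $M_\lambda^+=\{x:\mm x\subset M_\lambda\}$ is a lattice. Moreover
\[\mm M^+M^+=(\mm M^+)(\mm M^+)\subset M,\]
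so $M^+$ is an order. Hence $M=M^+$ is the largest order.

Let $\overline A$ be the reduction of $M$. If it has a nonzero nilpotent ideal, then it has a nonzero ideal of square zero. Lift this ideal to a family $I$ of direct summands of the $M_\lambda$. By finite generation there is $0\neq b\in\mm$ with $II\subset b^2M$ and $MI\subset I+b^2M$. Then $M+b^{-1}I$ is an order strictly containing $M$, a contradiction.
\end{proof}

\subsection{Complete anisotropy when $N+k$ is prime}

\begin{theorem}\label{thm:prime}
If $N,k\geq2$ and $N+k$ is prime, then $\C(\fsl_N,k)_\ad$ is completely anisotropic and $\C(\fsl_N,k)$ has no exceptional algebra.
\end{theorem}

\begin{proof}
Since $\gcd(N,k)=1$, the category $\C_\ad$ is nondegenerate and has no nontrivial invertible object, and $\C\simeq\C_\ad\boxtimes\C_\pt$. By Lemma \ref{lem:product} it suffices to prove the first claim. Let $A\in\C_\ad$ be a connected \'etale algebra, and take $\overline A$ from Lemma \ref{lem:order}. Let $U=J^i\otimes V$ be the rotation of $V$ that lies in $\C_\ad$. Then $E:=U^*\otimes U=\1\oplus\gamma$, so $U$ generates $\C_\ad$. We show that $A$ centralizes $U$, which forces $A=\1$.

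\medskip\noindent\emph{Step 1: the first-order term of the braiding.} For $\lambda,\mu\in\C_\ad$, the double braiding acts on the $\nu$-isotypic part of $\lambda\otimes\mu$ by $\theta_\nu/\theta_\lambda\theta_\mu$. This scalar is a power $\zeta^a$. So $\overline\C_\ad$ is symmetric, and
\[t_{X,Y}=\frac{c_{Y,X}c_{X,Y}-\mathrm{id}}{\zeta-1}\bmod\mm\]
is a natural endomorphism of $X\otimes Y$ in $\overline\C_\ad$. It acts on the isotypic part above by $a\in\mathbb{F}_p$. Thus $t_{X,Y}=0$ if and only if the corresponding objects of $\C$ centralize each other.

The hexagon axioms give the Leibniz rules
\[t_{X,Y\otimes Z}=t_{X,Y}+t_{X,Z},\qquad t_{X\otimes Y,Z}=t_{X,Z}+t_{Y,Z},\]
where identities and symmetries are suppressed. The multiplication of $A$ is unchanged by the double braiding. So the multiplication $\overline m$ of $\overline A$ satisfies
\begin{equation}\label{eq:iso}
\overline m\circ t_{\overline A,\overline A}=0.
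\end{equation}

\medskip\noindent\emph{Step 2: factoring $t$ through a bilinear form.} By duality, $t_{U,X}$ corresponds to a morphism $\partial_X:X\to E\otimes X$, and $t_{U,U}$ corresponds to a symmetric tensor $\tau:\1\to E\otimes E$. This tensor has one component in $\1\otimes\1$ and one in $\gamma\otimes\gamma$. Let $\fa\subset E$ be the sum of the summands whose component is nonzero. Then $\tau$ is nondegenerate on $\fa$. Let $\beta:\fa\otimes\fa\to\1$ be the inverse pairing.

The map $\partial_U$ factors through $\fa\otimes U$. Every simple object is a summand of a power of $U$, so naturality and the Leibniz rule show that every $\partial_X$ factors through $\fa\otimes X$. Furthermore
\begin{equation}\label{eq:factor}
t_{X,Y}=\Bigl(X\otimes Y\xrightarrow{\partial_X\otimes\partial_Y}\fa\otimes X\otimes\fa\otimes Y\xrightarrow{\ \beta\ }X\otimes Y\Bigr).
\end{equation}
Indeed, both sides are natural and satisfy both Leibniz rules, and they agree for $X=Y=U$ by the choice of $\beta$.

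\medskip\noindent\emph{Step 3: the form is anisotropic in $\Ver_p$.} Proposition \ref{prop:ostrik} gives a symmetric tensor functor $\Phi:\overline\C_\ad\to\Ver_p$. It is exact and faithful, and it preserves Frobenius--Perron dimensions. So $\Phi(U)$ has Frobenius--Perron dimension $[N]$.

Because $[i]=[p-i]$, the dimensions of the simple objects of $\Ver_p$ are $[1],[3],\dots,[p-2]$, and $[N]$ is one of them. These numbers are polynomials in $2\cos(2\pi/p)$ of degrees $0,1,\dots,(p-3)/2$, so they are linearly independent over $\mathbb{Q}$. Hence $\Phi(U)$ is simple. It follows that $\Phi(\fa)\subset\Phi(U)^*\otimes\Phi(U)$ is a sum of distinct self-dual simple objects. They are mutually orthogonal for $\Phi(\beta)$, which is therefore nondegenerate on each of them. So $\Phi(\fa)$ has no nonzero isotropic subobject.

\medskip\noindent\emph{Step 4: conclusion.} Let $\varepsilon:\Phi(\overline A)\to\1$ be any algebra homomorphism, and put
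\[w=(\mathrm{id}\otimes\varepsilon)\circ\Phi(\partial_{\overline A}):\Phi(\overline A)\to\Phi(\fa).\]
By (\ref{eq:factor}) and (\ref{eq:iso}),
\[\Phi(\beta)\circ(w\otimes w)=(\varepsilon\otimes\varepsilon)\circ\Phi(t_{\overline A,\overline A})=\varepsilon\circ\Phi(\overline m\circ t_{\overline A,\overline A})=0.\]
The image of $w$ is isotropic, so $w=0$.

Let $I\subset\overline A$ be the ideal generated by the image of the map $\fa^*\otimes\overline A\to\overline A$ corresponding to $\partial_{\overline A}$. We have just shown that every $\varepsilon$ vanishes on $\Phi(I)$. By Lemma \ref{lem:nil}, $\Phi(I)$ is nilpotent, and hence so is $I$. Lemma \ref{lem:order} gives $I=0$. Thus $t_{U,\overline A}=0$, and $A$ centralizes $U$.
\end{proof}

\subsection{A nearly quadratic level bound}

In this subsection $\g$ is any simple Lie algebra, with dual Coxeter number $h$ and highest root $\gamma$, and $\kappa=k+h$. Long roots have squared length $2$ and short roots have squared length $2/D$, where $D\in\{1,2,3\}$. The Jacobsthal function $j(n)$ is the least $j$ such that any $j$ consecutive integers include one coprime to $n$.

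\begin{theorem}\label{thm:large}
Let $\ell$ be the least prime not dividing $2D\kappa$. If
\[\kappa\geq4D\,j(2D\kappa)\,\ell^2h^2,\]
then $\C(\g,k)$ has no exceptional algebra. In particular, there is an absolute constant $C$ such that this conclusion holds whenever $\kappa\geq Ch^2\log^4h$.
\end{theorem}

Steps 1 and 2 below are due to Gannon \cite{G2}. They produce a small nontrivial summand of an exceptional algebra. Gannon's bound comes from the twist of this summand, and ours comes from the signs of the conjugates of its dimension. For small ranks his explicit bounds are better.

\begin{proof}
Suppose $A\in\C=\C(\g,k)$ is exceptional.

\medskip\noindent\emph{Step 1: Galois symmetry.} Let $S$ and $S^e$ be the unitary $S$-matrices of $\C$ and $\C_A^0$. Let $B_{X\lambda}$ be the multiplicity of $\lambda$ in the simple local module $X$. Then $BS=S^eB$ \cite[Theorem 4.1]{KO}. In either category, each $\sigma\in\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$ determines a permutation $\hat\sigma$ of the simple objects and signs $\epsilon_\sigma$ with $\sigma(S_{\lambda\mu})=\epsilon_\sigma(\lambda)S_{\hat\sigma\lambda,\mu}$ \cite{CG}. Applying $\sigma$ to $BS=S^eB$ gives
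\[\epsilon_\sigma(\lambda)B_{X\lambda}=\epsilon_\sigma(X)B_{\hat\sigma X,\hat\sigma\lambda}.\]
Take $X=A$. It follows that $\hat\sigma0$ occurs in a simple local module, and that $\epsilon_\sigma(\lambda)=\epsilon_\sigma(0)$ for every summand $\lambda$ of $A$. For such $\lambda$ we get
\begin{equation}\label{eq:pos}
\sigma(\dim\lambda)=S_{\hat\sigma\lambda,0}/S_{\hat\sigma0,0}>0.
\end{equation}

\medskip\noindent\emph{Step 2: a small summand.} For $r$ coprime to $2D\kappa$, let $\sigma_r$ be an automorphism raising the $2D\kappa$-th roots of unity to the power $r$. The ratio $S_{\lambda\mu}/S_{0\mu}$ is the classical character of $\lambda$ at $\exp(-2\pi i(\mu+\rho)/\kappa)$. The weight $\mu=(\ell-1)\rho$ lies in the alcove, so $\hat\sigma_\ell0=\mu$.

The dimension formula gives $\dim\mu>1$, since $\ell h<\kappa/2$. As $k\geq3$, every fusion subcategory of $\C$ is pointed or contains $\C_\ad$ \cite[Theorem 1]{Sa}. Only objects of $\C_\pt$ can therefore centralize $\mu$.

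If the free module $\mu\otimes A$ were simple, it would be isomorphic to the simple local module containing $\mu$. Its twist would then be the scalar $\theta_\mu$. Since $\theta_A=\mathrm{id}$, the algebra $A$ would centralize $\mu$, which is impossible. Hence $\End_A(\mu\otimes A)\cong\Hom(\mu^*\otimes\mu,A)$ has dimension at least two. So $A$ and $\mu^*\otimes\mu$ share a summand $\lambda\neq0$, and
\[h\leq m:=\langle\lambda+\rho,\gamma\rangle\leq(2\ell-1)(h-1)<2\ell h.\]

\medskip\noindent\emph{Step 3: a negative conjugate.} For every positive root $\alpha\neq\gamma$ we have $\langle\lambda+\rho,\alpha\rangle\leq m-1/D$. For every positive root $\alpha$ we have $\langle\rho,\alpha\rangle\leq m-1$. The open interval
\[\Bigl(\frac{\kappa}{m},\ \frac{\kappa}{m-1/D}\Bigr)\]
has length greater than $\kappa/(Dm^2)>j(2D\kappa)$. So it contains an integer $r$ coprime to $2D\kappa$. Consider
\[\sigma_r(\dim\lambda)=\prod_{\alpha>0}\frac{\sin(\pi r\langle\lambda+\rho,\alpha\rangle/\kappa)}{\sin(\pi r\langle\rho,\alpha\rangle/\kappa)}.\]
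The angle $\pi rm/\kappa$ occurs once and lies in $(\pi,2\pi)$. Every other angle lies in $(0,\pi)$. The product is therefore negative, contradicting (\ref{eq:pos}).

\medskip
For the last assertion, all primes below $\ell$ divide $2D\kappa$, so $\ell=O(\log\kappa)$ by Chebyshev's estimate. Iwaniec \cite{I} proved $j(n)=O(\log^2n)$. The hypothesis thus holds once $\kappa/\log^4\kappa$ exceeds a fixed multiple of $h^2$.
\end{proof}

\section{Witt group relations}\label{sec:witt}

Write $x_{N,k}=[\C(\fsl_N,k)]$ and $a_n=x_{n,1}$.

\subsection{Conformal embeddings and level one}

\begin{proposition}\label{prop:rel}
The following relations hold in $\W$ for all $N,k\geq2$:
\begin{enumerate}
\item[\textnormal{(a)}] $x_{N,k}\,x_{k,N}=a_{Nk}$;
\item[\textnormal{(b)}] $x_{N,N}=\iota^{N^2-1}$ and $x_{N,N+2}=a_{N(N+1)/2}$;
\item[\textnormal{(c)}] $x_{2,10}=\iota^5$, $x_{4,8}=\iota^4$, $x_{3,9}=a_3^{-1}$ and $x_{3,21}=a_2^{-1}$;
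\item[\textnormal{(d)}] $x_{2,28}=x_{2,3}\,a_2$ and $x_{2,8}=x_{2,28}^{-2}$;
\item[\textnormal{(e)}] $x_{2,12}\,x_{4,3}=\iota^2$ and $x_{3,6}\,x_{2,16}=1$;
\item[\textnormal{(f)}] $x_{2,6}^2=\iota^9$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two sides of a conformal embedding have the same Witt class \cite[Section 6.2]{DMNO}. We use the following known embeddings \cite[Appendix]{DMNO}, where the last subscript is the level.
\begin{enumerate}
\item[(a)] $(\fsl_N)_k\times(\fsl_k)_N\subset(\fsl_{Nk})_1$; see also \cite{OS}.
\item[(b)] $(\fsl_N)_N\subset(\fso_{N^2-1})_1$ and $(\fsl_N)_{N+2}\subset(\fsl_{N(N+1)/2})_1$.
\item[(c)] $A_{1,10}\subset B_{2,1}$, $A_{3,8}\subset D_{10,1}$, $A_{2,9}\subset E_{6,1}$ and $A_{2,21}\subset E_{7,1}$, together with $E_{6,1}\times A_{2,1}\subset E_{8,1}$ and $E_{7,1}\times A_{1,1}\subset E_{8,1}$.
\item[(d)] $A_{1,28}\subset G_{2,1}$, $A_{1,3}\times A_{1,1}\subset G_{2,1}$, $A_{1,8}\times G_{2,1}\subset F_{4,1}$ and $G_{2,1}\times F_{4,1}\subset E_{8,1}$.
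\item[(e)] $A_{1,12}\times A_{3,3}=(\fso_3)_6\times(\fso_6)_3\subset(\fso_{18})_1$ and $A_{2,6}\times A_{1,16}\subset E_{8,1}$.
\item[(f)] $A_{1,6}\times A_{1,6}=(\fso_3)_3\times(\fso_3)_3\subset(\fso_9)_1$.
\end{enumerate}
Since $\C(E_8,1)=\Vect$ and $\iota^{16}=1$, the relations follow.
\end{proof}

Let $v_p$ be the $p$-adic valuation, and let $\langle u\rangle\in W(\mathbb{F}_p)$ be the class of the form $uy^2$.

\begin{lemma}\label{lem:pointed}
A finite product $\iota^m\prod a_n^{m_n}$ is trivial in $\W$ if and only if
\begin{enumerate}
\item[\textnormal{(i)}] $m+2\sum m_n(n-1)\equiv0\pmod{16}$;
\item[\textnormal{(ii)}] $\sum m_nv_2(n)$ is even; and
\item[\textnormal{(iii)}] $\sum m_n\langle n/p^{v_p(n)}\rangle=0$ in $W(\mathbb{F}_p)$ for each odd prime $p$, the sum being over those $n$ with $v_p(n)$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) says that the central charge vanishes. It forces $m$ to be even, so that the product lies in $\W_\pt$.

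The class $a_n$ is that of $\mathbb{Z}/n\mathbb{Z}$ with the quadratic form $y\mapsto e^{\pi i(n-1)y^2/n}$. Write $n=p^vu$ with $p$ odd and $p\nmid u$. On the $p$-part, generated by $u$, the associated bilinear form is $e^{-2\pi iuyy'/p^v}$. Its Witt class is trivial for even $v$ and is $\langle-u\rangle$ for odd $v$. So (iii) says that the product lies in $\W_\pt(2)$.

The central charge and the parity of $v_2$ of the order define a homomorphism $\W_\pt(2)\to\mathbb{Z}/8\mathbb{Z}\oplus\mathbb{Z}/2\mathbb{Z}$. It sends $\iota^2$ to $(1,0)$ and $a_2$ to $(1,1)$. It is therefore onto, and hence an isomorphism. Given (i) and (iii), the product is thus trivial exactly when (ii) holds.
\end{proof}

\subsection{A classification of relations}

\begin{definition}
A pair $(N,k)$ with $2\leq N\leq k$ is \emph{tame} if it is special or if $\C(\fsl_N,k)$ has no exceptional algebra. In that case we also call $(k,N)$ tame. All pairs $(N,1)$ are tame.
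\end{definition}

Since $\iota=x_{2,2}^{11}$, we may include $\iota$ among the generators without changing the group.

\begin{theorem}\label{thm:main}
Every relation in $\W$ between $\iota$ and the classes $[\C(\fsl_N,k)]$ of tame pairs is a consequence of those in Proposition \ref{prop:rel} and Lemma \ref{lem:pointed}. The pair $(N,k)$ is tame in each of the following cases, where $n=\min(N,k)$ and $C$ is the constant of Theorem \ref{thm:large}:
\[n\leq5;\qquad N+k\text{ is prime};\qquad N+k\geq Cn^2\log^4n;\qquad|N-k|\in\{0,2\}.\]
\end{theorem}

\begin{proof}
For tameness we may assume $2\leq N\leq k$. Gannon's classification \cite[Table 2.1]{G2} shows that the pairs in this range with $N\leq5$ that admit exceptional algebras are
\[(2,10),\ (2,28),\ (3,5),\ (3,9),\ (3,21),\ (4,4),\ (4,6),\ (4,8),\ (5,5),\ (5,7).\]
All of these are special. The second and third cases are Theorems \ref{thm:prime} and \ref{thm:large}, and the fourth holds by definition.

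Now take a word in the generators that is trivial in $\W$. We rewrite it using Proposition \ref{prop:rel}. Relations (b)--(e) eliminate the special pairs and the pairs $(2,8)$, $(2,12)$, $(3,6)$. Relation (a) eliminates the pairs with $N>k\geq2$. Relation (f) reduces the exponent of $x_{2,6}$ to $0$ or $1$. Only tame pairs occur in this process, and the word becomes
\[w\prod x_{N,k}^{\,n_{N,k}}.\]
Here $w$ is a word in $\iota$ and the $a_n$, the product runs over finitely many generic tame pairs, and $n_{2,6}\in\{0,1\}$.

Applying $\Sigma$ and Lemma \ref{lem:class} gives
\[\prod[\widehat\PP(N,k)]^{n_{N,k}}\in s\W_\pt.\]
These categories are completely anisotropic by Corollary \ref{cor:aniso}. By Theorem \ref{thm:core} they are $s$-simple and pairwise inequivalent up to reversal, and only $\widehat\PP(2,6)$ can be equivalent to its reverse. Proposition \ref{prop:DNO}(b) now shows that every $n_{N,k}$ is zero. So $w$ is trivial in $\W$, and it is one of the relations of Lemma \ref{lem:pointed}.
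\end{proof}

The proof also gives the following.

\begin{corollary}\label{cor:free}
The classes of the generic tame pairs other than $(2,6)$ freely generate a free abelian subgroup of $\W$. In particular, there is no nontrivial relation between the classes $[\C(\fsl_N,k)]$ with $2\leq N<k$ and $N+k$ prime.
\end{corollary}

We finish with the answer for a single Lie algebra at all levels.

\begin{corollary}\label{cor:345}
Fix $N\in\{3,4,5\}$ and put $y_k=[\C(\fsl_N,k)]$. All relations between the classes $y_k$, $k\geq1$, are generated by the following:
\[
\begin{array}{ll}
N=3:&y_1^4=y_{21}^8=1,\quad y_9=y_1^3,\quad y_3=y_{21}^4,\quad y_5=y_9\,y_{21};\\[3pt]
N=4:&y_4^{16}=1,\quad y_1=y_4^{10},\quad y_8=y_4^{12},\quad y_2^4=y_4^8,\quad y_6^2=y_4^{12};\\[3pt]
N=5:&y_1^2=y_3^8=y_7^4=1,\quad y_5=y_3^4.
\end{array}
\]
\end{corollary}

\begin{proof}
Proposition \ref{prop:rel} and Lemma \ref{lem:pointed} give
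\[
\begin{array}{ll}
N=3:&(y_1,y_3,y_5,y_9,y_{21})=(a_3,\iota^8,a_6,a_3^{-1},a_2^{-1}),\\[2pt]
N=4:&(y_1,y_2,y_4,y_6,y_8)=(\iota^6,a_6,\iota^{-1},a_{10},\iota^4),\\[2pt]
N=5:&(y_1,y_3,y_5,y_7)=(a_5,a_{10},\iota^8,a_{15}).
\end{array}
\]
Up to inversion and torsion, the remaining $y_k$ are distinct free generators from Corollary \ref{cor:free}. So they occur in no relation.

The listed relations hold by Lemma \ref{lem:pointed}. They reduce any word in the displayed classes to $y_1^ay_{21}^b$, to $y_2^ay_6^by_4^c$, or to $y_7^ay_1^by_3^c$ respectively. The exponents are taken modulo $(4,8)$, $(4,2,16)$ and $(4,2,8)$. The group $W(\mathbb{F}_3)$ is cyclic of order $4$, generated by either form of rank one. The group $W(\mathbb{F}_5)\cong(\mathbb{Z}/2\mathbb{Z})^2$ has basis $\langle1\rangle$ and $\langle2\rangle=\langle3\rangle$. For a trivial word, condition (iii) of the lemma forces all exponents but the last to vanish. Condition (i) then forces the last to vanish too.
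\end{proof}

\begin{note}
The list for $N=3$ differs from Theorem 2 in the 2016 version of \cite{S1}. The relation $y_5^2=1$ stated there fails, because $\C(\fsl_3,5)$ has central charge $5$. The target $A_{5,1}$ of its conformal embedding is $\fsl_6$, not $\fsl_5$, at level one. The relations $y_3=y_{21}^4$ and $y_5=y_9y_{21}$ do not appear there.
\end{note}

\section{Future directions}\label{sec:future}

Edie-Michell and Gannon \cite{EMG}, relying on the sequel to \cite{G2}, report that exceptional algebras for $N=6,7$ occur only at the levels $N-2$, $N$ and $N+2$. With that input, all pairs with $\min(N,k)\leq7$ are tame. They expect the same pattern for larger $N$. This would make every pair tame, and Theorem \ref{thm:main} would then cover all of type $A$. The pairs left open have $N+k$ composite and below the bound of Theorem \ref{thm:large}.

The proof of Theorem \ref{thm:prime} does not extend directly to composite $N+k$. Some dimensions then fail to be units at the primes dividing $N+k$, so one must work with reductions that are not semisimple. Other simply-laced types at prime $\kappa$ look more accessible. There one would need to control the isotropic subobjects of the image of $\g$ in $\Ver_p$.

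\end{document}
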